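\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Kernels of inflation for central extensions]{On kernels of inflation in stable cohomology for arbitrary central extensions of elementary abelian groups}
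\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov, B\"ohning and Pirutka proved that the kernel of inflation in the stable cohomology of an extraspecial $p$-group is generated in degree two once $p$ exceeds half the rank of the elementary abelian quotient. We consider all central extensions of elementary abelian groups. In characteristic zero and for large $p$, their theorem holds for every such extension up to integral closure, and it holds exactly for several large classes. The exact statement fails for every prime, already in degree four and in rank $O(\log p)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sIntro}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic different from $p$. Cohomology has coefficients in $\Z/p$ unless others are indicated, and Tate twists are trivialised by a choice of roots of unity. The stable cohomology $H^*_{\mathrm s}(G)$ of a finite $p$-group $G$ is the image of $H^*(G)$ in the Galois cohomology of $k(W)^G$, for any faithful representation $W$.

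Let $G$ be a finite $p$-group given as a central extension
\begin{equation}\label{fExt}
1\longrightarrow Z\longrightarrow G\stackrel{\pi}{\longrightarrow}E\longrightarrow 1,\qquad E\simeq(\Z/p)^n,
\end{equation}
and put $V=\Hom(E,\Z/p)$. Then $H^*_{\mathrm s}(E)=\Lambda^*V$, and our subject is the graded ideal
\[
K^G=\ker\bigl(\pi^*\colon\Lambda^*V\to H^*_{\mathrm s}(G)\bigr).
\]
It vanishes in degrees $0$ and $1$. Its degree two part is the space $R\subset\Lambda^2V$ of forms obtained by composing the commutator $\Lambda^2E\to[G,G]$ with homomorphisms to $\Z/p$. We put $s=\dim R$, so that $[G,G]$ has order $p^s$, and write $(R)\subset K^G$ for the ideal generated by $R$.

Bogomolov, B\"ohning and Pirutka \cite{BBP} compared the two ideals for extraspecial groups, where $s=1$ and $R$ is spanned by a symplectic form. They showed that $K^G=(R)$ if $p>n/2$, and that $K^G\neq(R)$ for a group of order $2^7$. Here we allow any $R$. A bar over $E$, $V$ or $R$ denotes extension of scalars to $\Fb$, and a subspace of $\overline E$ is called \emph{isotropic} if all forms in $R$ vanish on it.

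\begin{definition}
Let $I_d$ be the ideal of the polynomial ring $\Fb[\overline E{}^{\,d}]$ generated by the quadrics $(e_1,\dots,e_d)\mapsto r(e_a,e_b)$, for $r\in R$ and $a<b$.
\end{definition}

A form $\xi\in\Lambda^dV$ is also a polynomial on $\overline E{}^{\,d}$. For $d<p$ it lies in $(R)$ if and only if it lies in $I_d$ (Lemma \ref{lPoly}). So the question is whether $K^G_d\subset I_d$. Our first result needs no hypothesis on the extension.

\begin{theorem}\label{tMain1}
Assume $\operatorname{char}k=0$. Let $G$ be any central extension \eqref{fExt}, let $2\le d<p$, and let $\xi\in K^G_d$.
\begin{enumerate}
\item[(a)] The polynomial $\xi^{p-2}$ is integral over the ideal $I_d^{\,p-d}$. In particular, $\xi$ vanishes on every isotropic subspace of $\overline E$.
\item[(b)] If $p>2+(d-2)2^{nd}$, then $\xi$ is integral over $I_d$.
\end{enumerate}
Thus for $p>n2^{n^2}$ the whole of $K^G$ is generated in degree two up to integral closure, in the sense of {\rm(b)}.
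\end{theorem}

In the following cases the integral closure can be dispensed with.

\begin{theorem}\label{tMain2}
Assume $\operatorname{char}k=0$.
\begin{enumerate}
\item[(a)] If $d<p$ and every nonzero form in $\overline R$ has rank greater than $s(2d-3)$, then $K^G_d=(R)_d$.
\item[(b)] Suppose that $\overline R$ is spanned by $\sum x_i\wedge y_i$ and $\sum a_ix_i\wedge y_i$, where the $x_i,y_i\in\overline V$ are linearly independent and $a_i\in\Fb$. If $p$ exceeds a bound depending only on $n$, then $K^G=(R)$.
\item[(c)] If $d<p$ and $\overline R$ is spanned by monomials in some basis of $\overline V$, then $K^G_d=(R)_d$.
\end{enumerate}
\end{theorem}

In characteristic zero, the positive result of \cite{BBP} is contained in the case $s=1$ of (a), because for $p>n/2$ every form of degree greater than $n/2$ is a multiple of the symplectic form \cite[Prop.~2.1]{BBP}. Part (b) includes the general extension with $s=2$ and $n$ even.

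For arbitrary extensions, the integral closure cannot be dispensed with even when $p$ is exponentially large in $n$.

\begin{theorem}\label{tMain3}
Let $k$ have any characteristic different from $p$.
\begin{enumerate}
\item[(a)] For every prime $p$ there is an extension \eqref{fExt} with $n\le24\log_2p+16$ and $K^G_4\ne(R)_4$.
\item[(b)] For every prime $p\ge37$ there is an extension \eqref{fExt} with $s=6$, $n\le300(\log_2p)^2$ and $K^G\neq(R)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rContext}
Here is how these statements relate to earlier work, and what they leave open.
\begin{enumerate}
\item Central extensions of abelian groups with arbitrary $R$ underlie the universal spaces for unramified cohomology of Bogomolov and Tschinkel \cite{BT17}. For $p$ odd and $k=\C$, the work of Peyre \cite{Pey08} gives $K^G_3=(R)_3$, so the degree in Theorem \ref{tMain3}(a) is the smallest possible. His method rests on codimension two cycles and is specific to degree three. The counterexample in \cite{BBP} is tied to the vanishing of $p$-th powers of $2$-forms, which plays no role when $p>n$. In Theorem \ref{tMain3}(a) we have $p>n$ for all $p\geq211$.

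\item In \cite{BBP} classes are shown to be nonzero by restricting them to abelian subgroups. This cannot give Theorem \ref{tMain1}. Take $E=\F_{p^2}^m$ with $p>m$, and with commutator $e\otimes\sigma e'-e'\otimes\sigma e$, where $\sigma$ is conjugation. Every abelian subgroup of $G$ has cyclic image in $E$. But $\overline V=V'\oplus V''$ and $\overline R=V'\wedge V''$, where $V'$ and $V''$ consist of the linear and the antilinear functionals. By Theorem \ref{tMain2}(c), $\pi^*(\Lambda^dV)$ has dimension $2\binom md$ for $1\le d\le m$.

We detect classes on a field of residue characteristic $p$ instead. The idea of proving nonvanishing at a generic point by differential forms in characteristic $p$ is due to Bloch and Esnault \cite{BE96}; see also \cite{FKW}.

\item We do not decide whether $K^G=(R)$ for all extensions of a fixed rank $n$ and all sufficiently large $p$. By Theorem \ref{tMain3}, a bound for $p$ would have to be at least exponential in $n$. By Theorem \ref{tMain1}, in characteristic zero only classes in the integral closure of $I_d$ remain in question.
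\end{enumerate}
\end{remark}

\section{Some multilinear algebra}\label{sLinAlg}

In this section $R$ is any subspace of $\Lambda^2V$, of dimension $s$. We first give conditions under which $(R)$ contains every form vanishing on all isotropic subspaces. Afterwards we construct the forms used for Theorem \ref{tMain3}.

\begin{lemma}\label{lPoly}
If $d<p$, then $\Lambda^dV\cap I_d=(R)_d$.
\end{lemma}

\begin{proof}
The shuffle formula for $r\wedge\theta$ shows $(R)_d\subset I_d$. Conversely, let $\xi\in\Lambda^dV\cap I_d$. The ideal $I_d$ is multigraded, so $\xi$ is a sum of products of some $r(e_a,e_b)$ with a multilinear form in the other $d-2$ vectors. Antisymmetrising gives $d!\,\xi\in(R)\otimes\Fb$.
\end{proof}

\begin{proposition}\label{pPrime}
Let $p$ be odd and $d\geq 2$. If all nonzero forms in $\overline R$ have rank at least $\rho$, where $\rho>s(2d-3)$, then $I_d$ is a prime ideal.
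\end{proposition}

\begin{proof}
We may assume $s\geq1$. Let $Y$ be the scheme defined over $\F_p$ by the $c=s\binom d2$ quadrics that generate $I_d$. For $\gamma=(\gamma_{ab})_{a<b}$ with $\gamma_{ab}\in\overline R$, consider the quadratic form $Q_\gamma=\sum\gamma_{ab}(e_a,e_b)$. For $t\ge0$ let $C_t$ be the closed cone of all $\gamma$ with $\rk Q_\gamma<2\rho(t+1)$. We claim
\begin{equation}\label{fDim}
\dim C_t\le st(2d-3).
\end{equation}
Choose distinct $\theta_1,\dots,\theta_d\in\Fb^{\,*}$ and impose the $st(2d-3)$ linear conditions
\[
\sum_{a<b,\ a+b=h}\theta_a^j\gamma_{ab}=0\qquad(3\le h\le2d-1,\ 0\le j<t).
\]
Let $\gamma\ne0$ satisfy them, and let $h$ be minimal such that some $\gamma_{ab}$ with $a+b=h$ is nonzero. By Vandermonde's determinant at least $t+1$ of these are nonzero. The matrix of $Q_\gamma$ has zero blocks for $a+b<h$, so its rank is at least the sum of the ranks of the blocks with $a+b=h$, hence at least $2\rho(t+1)$. Thus our linear space meets $C_t$ only in $0$, which proves \eqref{fDim}.

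For a nontrivial additive character $\psi$ of $\F_q$ we have
\[
\#Y(\F_q)=q^{-c}\sum_\gamma\sum_{e}\psi(Q_\gamma(e)),
\]
with $\gamma$ and $e=(e_1,\dots,e_d)$ defined over $\F_q$. The inner sum has absolute value $q^{nd-\rk Q_\gamma/2}$, which is at most $q^{nd-\rho t}$ for $\gamma\in C_t\setminus C_{t-1}$. Since $C_0=\{0\}$, \eqref{fDim} gives $\#Y(\F_q)=q^{nd-c}(1+O(q^{-1}))$. Every component of $Y$ has dimension at least $nd-c$. By the Lang--Weil estimate, $Y$ is therefore a geometrically irreducible complete intersection. To see that it is reduced it suffices to find one smooth point.

We construct pairwise orthogonal $e_1,\dots,e_{d-1}$ for which the linear forms $r(e_a,\cdot)$, with $r$ running through a basis of $R$, are independent. Given $e_1,\dots,e_j$ with $j\le d-2$, let $E'$ be the common kernel of their $sj$ linear forms. On $E'$ each nonzero $r\in\overline R$ has rank at least $\rho-2sj>s$. The radicals of these restrictions are parametrised by $\P^{s-1}$, so they do not cover $E'$. Any $e_{j+1}\in E'$ outside them will do. At $(e_1,\dots,e_{d-1},0)$ the Jacobian matrix is block triangular of rank $c$, as one sees by differentiating the equations $r(e_a,e_b)$, $a<b$, with respect to $e_b$.
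\end{proof}

For pencils we use a theorem of Castravet and Tevelev \cite[Thms.~1.1 and 1.2]{CT06}. Let $a_1,\dots,a_l\in\C$ be distinct. Grade $T=\C[u_1,w_1,\dots,u_l,w_l]$ by the degrees in the pairs $(u_i,w_i)$, and let $T'$ be the subring killed by $\sum u_i\partial/\partial w_i$ and $\sum a_iu_i\partial/\partial w_i$. Then $T'$ is generated by elements $F_J$, one for each $J\subset\{1,\dots,l\}$ of odd size $2h+1$. Here $F_J$ spans the elements of $T'$ that have degree $h$ in the $w_i$, degree one in the pairs indexed by $J$, and degree zero in the others.

\begin{proposition}\label{pPencil}
Let $R$ be as in Theorem \ref{tMain2}(b). If $p$ is large in terms of $n$, every form vanishing on all isotropic subspaces of $\overline E$ lies in $(R)$.
\end{proposition}

\begin{proof}
For fixed $n$, the statement for all values of the $a_i$ is a first order sentence about an algebraically closed field. So it suffices to prove it for a complex vector space $E$. The common radical of the forms can be split off. We may then write $E=\bigoplus_{i=1}^l E_i$, with $(E_i,\omega_i)$ symplectic of dimension $2m_i$, and take the forms to be $\sum\omega_i$ and $\sum a_i\omega_i$ with distinct $a_i$.

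Let $P\subset\Lambda^*E$ be the annihilator of $(R)$, that is, the common kernel of the two contractions. Let $D\subset P$ be the span of the top exterior powers of the isotropic subspaces. We must show $D=P$. Both spaces are stable under $H=\prod\mathrm{Sp}(E_i)$. The Lefschetz decompositions of the $\Lambda^*E_i$ give
\[
\Lambda^*E=\bigoplus_{0\le k_i\le m_i}W_{\mathbf k}\otimes T_{\mathbf k},\qquad P=\bigoplus_{0\le k_i\le m_i}W_{\mathbf k}\otimes T'_{\mathbf k}.
\]
Here contraction with $\omega_i$ acts as $u_i\partial/\partial w_i$, and $W_{\mathbf k}$ is the tensor product of the primitive parts of the $\Lambda^{m_i-k_i}E_i$. The $W_{\mathbf k}$ are pairwise nonisomorphic irreducible $H$-modules.

Let $|J|=2h+1$, and choose $e_i,f_i\in E_i$ with $\omega_i(e_i,f_i)=1$ for $i\in J$. Put $c_i=\prod_{j\in J\setminus\{i\}}(a_i-a_j)^{-1}$. Since $\sum_J c_ia_i^j=0$ for $0\le j<2h$, the vectors
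\[
\sum_{i\in J}a_i^je_i,\qquad\sum_{i\in J}c_ia_i^jf_i\qquad(0\le j<h)
\]
span an isotropic subspace. In their exterior product, any product of $h$ distinct bivectors $e_i\wedge f_i$ has a nonzero coefficient, by Vandermonde. Projecting to the invariants of $\prod_J\mathrm{SL}(\langle e_i,f_i\rangle)$, we get a nonzero element $\lambda_J\in D$ lying in $\bigotimes_J\langle1,e_i\wedge f_i\rangle$. Under $1\mapsto u_i$, $e_i\wedge f_i\mapsto w_i$ it corresponds to a multiple of $F_J$.

Now let $F_{J_1}\cdots F_{J_t}$ have multidegree $\mathbf k$, with $k_i\le m_i$. Split each $E_i$ into orthogonal planes, and build $\lambda_{J_1},\dots,\lambda_{J_t}$ from disjoint sets of planes. Let $\sigma$ be the product of one nonzero vector from each unused plane. Then $\sigma\wedge\lambda_{J_1}\wedge\dots\wedge\lambda_{J_t}$ lies in $D$. It also lies in the submodule $\sigma\wedge\bigotimes_i(\C^2)^{\otimes k_i}$ for the Lefschetz algebra $\mathfrak{sl}_2^{\,l}$, on which the projection to the summand of index $\mathbf k$ is symmetrisation. So its component there is a nonzero multiple of $\sigma\otimes F_{J_1}\cdots F_{J_t}$. As $D$ is $H$-stable, it contains $W_{\mathbf k}\otimes F_{J_1}\cdots F_{J_t}$, and these spaces span $P$.
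\end{proof}

We turn to the counterexamples. Write $V=\Z^n/p$, so that forms can be lifted to $\Lambda^*\Z^n$.

\begin{definition}
A form $\xi\in\Lambda^dV$ is a \emph{secondary relation} for $R$ if it has a lift $\tilde\xi$ such that $p\tilde\xi=\sum\tilde r_i\wedge\tilde r_j\wedge\theta_{ij}$, where the $\tilde r_i\in\Lambda^2\Z^n$ lift elements of $R$ and $\theta_{ij}\in\Lambda^{d-4}\Z^n$.
\end{definition}

We shall see that secondary relations lie in $K^G$. To find some outside $(R)$ we use von Staudt's construction of addition, a familiar source of objects that do not lift modulo $p^2$; compare \cite{Vak06}.

\begin{lemma}\label{lConfig}
For some $N\le6\log_2p+4$ there are vectors $v_1,\dots,v_N\in\F_p^3$ and linear forms $w_1,\dots,w_N$ on $\F_p^3$ with the following property. Put $\mathcal I=\{(i,j):w_j(v_i)=0\}$. Then there are no lifts $\tilde v_i,\tilde w_j$ to $\Z/p^2$ with $\tilde w_j(\tilde v_i)=0$ for all $(i,j)\in\mathcal I$.
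\end{lemma}

\begin{proof}
The binary expansion of $p$ gives integers $1=t_1<\dots<t_h=p$, with $h\le2\log_2p+1$, such that each $t_i$ with $i\geq2$ is a sum $t_{i'}+t_{i''}$ of earlier terms. Let $A\subset\F_p$ be the set of their residues. Take the $3h+1$ vectors
\[
O=(1,0,0),\quad P_a=(a,1,0),\quad Q_a=(a,0,1),\quad S_a=(a,1,1)\qquad(a\in A).
\]
As linear forms take equations of the lines $OP_0$, $OQ_0$, $OS_0$, and of the lines through $P_a,Q_b,S_{a+b}$ for the pairs $(a,b)\in A^2$ with $ab=0$ and for the pairs $(t_{i'},t_{i''})$. These are $3+(2h-1)+(h-1)=3h+1$ forms.

Suppose that lifts exist. Use those of $O,P_0,Q_0$ as a basis. The lift of $S_0$ lies in the span of the last two, and after rescaling these we may assume that it is $(0,1,1)$. The first three lines show that the other lifts are, up to units,
\[
(f(a),1,0),\qquad(f'(a),0,1),\qquad(f''(a),1,1),
\]
where $f(a),f'(a),f''(a)\in\Z/p^2$ lift $a$ and vanish for $a=0$. The remaining lines do not pass through $O$, so they give $f(a)+f'(b)=f''(a+b)$. The pairs with $ab=0$ yield $f=f'=f''$, and the others yield $f(t_i)=t_if(1)$ by induction. For $i=h$ this says $0=p$ in $\Z/p^2$, a contradiction.
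\end{proof}

\begin{proposition}\label{pFour}
For $n=4N$ there is a subspace $R\subset\Lambda^2V$ with a secondary relation of degree four outside $(R)$.
\end{proposition}

\begin{proof}
Name the basis vectors $a_i,a_i',b_i,b_i'$, $1\le i\le N$, and omit wedge signs. Choose integral lifts $\tilde v_i=(\tilde v_{ic})$ and $\tilde w_j=(\tilde w_{jc})$. Let $R$ be spanned by the reductions of
\[
\rho_c=\sum_i\tilde v_{ic}\,a_ia_i',\quad\sigma_c=\sum_j\tilde w_{jc}\,b_jb_j'\quad(c=1,2,3),\qquad a_ib_j,\quad a_i'b_j'\quad((i,j)\notin\mathcal I).
\]
Write $\tilde w_j(\tilde v_i)=p\gamma_{ij}$ for $(i,j)\in\mathcal I$, and put $\tilde\xi=\sum_{\mathcal I}\gamma_{ij}\,a_ia_i'b_jb_j'$. Then
\[
p\tilde\xi=\sum_c\rho_c\sigma_c+\sum_{(i,j)\notin\mathcal I}\tilde w_j(\tilde v_i)\,(a_ib_j)(a_i'b_j'),
\]
so the reduction $\xi$ is a secondary relation.

Suppose $\xi\in(R)$, and compare the coefficients of $a_ia_i'b_jb_j'$ for $(i,j)\in\mathcal I$. The monomial generators contribute nothing. A multiple $\rho_c\theta$ contributes $v_{ic}$ times the coefficient of $b_jb_j'$ in $\theta$, and similarly for $\sigma_c$. Hence there are vectors $v_i'$ and linear forms $w_j'$ with $\gamma_{ij}\equiv w_j'(v_i)+w_j(v_i')$ modulo $p$ on $\mathcal I$. The lifts $\tilde v_i-pv_i'$ and $\tilde w_j-pw_j'$ then contradict Lemma \ref{lConfig}.
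\end{proof}

\begin{proposition}\label{pSix}
If $p>N$, then for some $n\le6(N+1)^2+19$ there is a six-dimensional subspace $R\subset\Lambda^2V$ with a secondary relation outside $(R)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct endomorphisms $X_1,X_2,Y_1,Y_2$ of an $\F_p$-vector space $M$ such that the equations $X_aY_b=Y_bX_a$ hold, but fail for every choice of lifts to $\Z/p^2$.

Let $M=\bigoplus_{0\le i,j\le N}M_{ij}$, where $M_{00}=\F_p^3$, $M_{ij}=0$ for $(i,j)\in\mathcal I$, and $M_{ij}=\F_p$ otherwise. Let $X_1$ and $Y_1$ act on $M_{ij}$ as $i$ and $j$. The only nonzero components of the other two maps are, for $i,j\ge1$,
\[
X_2\colon\ M_{i0}\xrightarrow{v_i}M_{00},\quad M_{ij}\xrightarrow{w_j(v_i)}M_{0j};\qquad
Y_2\colon\ M_{00}\xrightarrow{w_j}M_{0j},\quad M_{i0}\xrightarrow{1}M_{ij},
\]
where maps to or from a zero space are zero. Both $X_2Y_2$ and $Y_2X_2$ have the components $w_j(v_i)\colon M_{i0}\to M_{0j}$ and no others. The three remaining equations are clear.

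Suppose we had lifts satisfying the equations on a free $\Z/p^2$-module $\tilde M$. As $p>N$, the eigenprojectors of $X_1$ and $Y_1$ are indexed by $0,\dots,N$. They lift to idempotents $\epsilon_i\in\Z[\tilde X_1]$ and $\epsilon_j'\in\Z[\tilde Y_1]$, and $\tilde M_{ij}=\epsilon_i\epsilon_j'\tilde M$ is a free module lifting $M_{ij}$. The maps $\epsilon_0\tilde X_2\colon\tilde M_{i0}\to\tilde M_{00}$ and $\epsilon_j'\tilde Y_2\colon\tilde M_{00}\to\tilde M_{0j}$ lift $v_i$ and $w_j$. These two operators commute, so their composite factors through $\tilde M_{ij}$, which is zero for $(i,j)\in\mathcal I$. This contradicts Lemma \ref{lConfig}.

\smallskip
\textbf{Step 2.} Put $X_0=Y_0=1$, $L_0=L_2=M$ and $L_1=M\oplus M$. Define $\alpha_i\colon L_0\to L_1$ and $\beta_i\colon L_1\to L_2$ for $0\le i\le5$ by
\[
\alpha_a=\begin{pmatrix}X_a\\0\end{pmatrix},\quad\alpha_{a+3}=\begin{pmatrix}0\\Y_a\end{pmatrix},\quad\beta_a=(0,\,X_a),\quad\beta_{a+3}=(-Y_a,\,0)\qquad(0\le a\le2).
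\]
Then $\beta_i\alpha_j+\beta_j\alpha_i=0$ for all $i,j$. These equations cannot be lifted to $\Z/p^2$ either. Indeed, let $X_a',Y_a'$ be the lifts of the blocks of the $\alpha_i$, and $X_a'',Y_a''$ those of the $\beta_i$. The zero blocks lift to multiples of $p$, so we would have $X_a''Y_b'=Y_b''X_a'$. With $\tilde X_a=(X_0')^{-1}X_a'$, $\tilde Y_b=(Y_0')^{-1}Y_b'$ and $U=X_0''Y_0'=Y_0''X_0'$, this reads $U\tilde X_a\tilde Y_b=U\tilde Y_b\tilde X_a$, which Step 1 excludes.

From now on let $L_i,\alpha_i,\beta_i$ denote lifts to $\Z$, and write $\beta_i\alpha_j+\beta_j\alpha_i=p\gamma_{ij}$. We have shown that modulo $p$ the symmetric family $(\gamma_{ij})$ is not of the form $(\beta_i\alpha_j'+\beta_j\alpha_i'+\beta_i'\alpha_j+\beta_j'\alpha_i)$. Since $p$ is odd, duality gives $t_{ij}=t_{ji}\in\Hom(L_2,L_0)$ such that, modulo $p$ and for all $j$,
\begin{equation}\label{fCycle}
\sum_i\alpha_it_{ij}\equiv0,\qquad\sum_it_{ij}\beta_i\equiv0,\qquad\text{while}\quad\sum_{i,j}\tr(t_{ij}\gamma_{ij})\not\equiv0.
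\end{equation}

\smallskip
\textbf{Step 3.} To six maps $f_i\colon A\to B$ of lattices attach the $2$-forms $\sum_cf_i(a_c)\wedge a_c^*\in\Lambda^2(A^*\oplus B)$, where $(a_c)$ is a basis of $A$. Multiplication by them preserves the degree in $A^*$ minus the degree in $B$. The direct summand on which this difference is $\rk A-1$ is identified with $A\oplus B$ by $(a,b)\mapsto\iota_a\mathrm{vol}+b\wedge\mathrm{vol}$, where $\mathrm{vol}$ generates the top exterior power of $A^*$. On it the $i$-th form acts as $(a,b)\mapsto(0,f_i(a))$.

Apply this to the $\alpha_i$, to the transposes of the $\beta_i$, and to the maps $\Z\to\Z^6$ sending $1$ to the basis vectors $u_i$. Adding the three resulting forms gives $\tilde r_0,\dots,\tilde r_5\in\Lambda^2\Z^n$, where $n=6\dim M+7\le6(N+1)^2+19$. They are independent modulo $p$; let $R$ be the span of their reductions. As a module over $\Z[\tilde r_0,\dots,\tilde r_5]$, the algebra $\Lambda^*\Z^n$ has the direct summand
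\[
\Hom(L_2\oplus L_1,L_0\oplus L_1)\otimes(\Z\oplus\Z^6),
\]
on which
\[
\tilde r_i(f\otimes1)=(\alpha_if+f\beta_i)\otimes1+f\otimes u_i,\qquad\tilde r_i(f\otimes u_j)=(\alpha_if+f\beta_i)\otimes u_j.
\]
Here $\alpha_i$ is extended by zero on $L_1$, and $\beta_i$ by zero on $L_2$. By \eqref{fCycle}, the element
\[
\sum_{i,j}\tilde r_i\tilde r_j(t_{ij}\otimes1)=2\sum_{i,j}\bigl(\alpha_it_{ij}\beta_j\otimes1+(\alpha_it_{ij}+t_{ij}\beta_i)\otimes u_j\bigr)
\]
is of the form $p\tilde\xi$. The reduction $\xi$ is thus a secondary relation.

Define a linear form $\lambda$ on $\Lambda^*\Z^n$ by
\[
\lambda(f\otimes1)=-\tr f,\qquad\lambda(g\otimes u_j)=\tr(\beta_jg),\qquad\lambda(h\otimes u_j)=\tr(\alpha_jh)
\]
for $f\colon L_1\to L_1$, $g\colon L_2\to L_1$, $h\colon L_1\to L_0$, and by zero on all other summands. Only three kinds of elements are moved into these summands by the $\tilde r_i$, and for them
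\[
\lambda(\tilde r_i(g\otimes1))=\lambda(\tilde r_i(h\otimes1))=0,\qquad\lambda(\tilde r_i(t\otimes u_j))=p\tr(t\gamma_{ij})\quad(t\colon L_2\to L_0).
\]
So the reduction of $\lambda$ kills $(R)$. The same formulas give $\lambda(\tilde\xi)=\sum\tr(t_{ij}\gamma_{ij})$, which is prime to $p$. Hence $\xi\notin(R)$.
\end{proof}

\section{Proofs of main results}\label{sProofs}

For a field $F\supset k$ and $a\in F^*$, let $\{a\}\in H^1(F)=F^*/F^{*p}$ be the class of $a$. We have $\{a\}\{1-a\}=0$ and $\{a\}\{a\}=\{a\}\{-1\}=0$. A homomorphism $\Gal(F)\to E$ is the same as a linear map $\varphi\colon V\to H^1(F)$, and this extends to a ring homomorphism $\varphi\colon\Lambda^*V\to H^*(F)$. The following description of $K^G$ is standard.

\begin{lemma}\label{lCriterion}
A form $\xi$ lies in $K^G$ if and only if $\varphi(\xi)=0$ for all $F\supset k$ and all $\varphi$ with $\varphi(R)=0$. Moreover $K_2^G=R$, and every subspace $R\subset\Lambda^2V$ arises from some extension \eqref{fExt}.
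\end{lemma}

\begin{proof}
A class in $H^*(G)$ vanishes in $H^*_{\mathrm s}(G)$ if and only if it is killed by all homomorphisms $\Gal(F)\to G$ with $F\supset k$ \cite[Part I, Thm.~12.3]{GMS}. So we must check that $\Gal(F)\to E$ lifts to $G$ exactly when $\varphi(R)=0$. The obstruction lies in $H^2(F,Z)$. By Kummer theory it vanishes if and only if its image in $\mathrm{Br}(F)$ under each character $\chi\colon Z\to k^*$ does. A class in $H^2(E,k^*)$ is determined by its commutator form, so this image is $\varphi(r)$, where $r\in R$ is the commutator followed by $\chi$. Every $r\in R$ is of this form.

If $\varphi$ sends a basis of $V$ to the variables of $F=k(t_1,\dots,t_n)$, it embeds $\Lambda^2V$ into $\mathrm{Br}(F)$. By Amitsur's theorem \cite[Thm.~5.4.1]{GS06}, passing successively to the function fields of the Severi--Brauer varieties of a basis of $R$ kills exactly $R$. So $K_2^G=R$.

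Finally, given $R$, write the evaluation map $E\times E\to R^*$ as $b(e,e')-b(e',e)$ with $b$ bilinear, and use $b$ as a cocycle.
\end{proof}

We now set up the field used for Theorem \ref{tMain1}. Let $2\le d<p$. For a finite extension $K$ of $\Q_p(\mu_p)$, let $F_K$ be the completion of $K(z_1,\dots,z_d)$ for the Gauss valuation, normalised by $\val(p)=1$. A uniformiser of $K$ is one of $F_K$, and the residue field of $F_K$ is the field of rational functions in $z_1,\dots,z_d$ over a finite field. Put $F=\bigcup_KF_K$, and let $\OO\subset\OO_F$ be the valuation rings of $\overline\Q_p$ and $F$.

Let $\varpi\in\OO$ be nonzero with $\val(\varpi)>1/(p-1)$. Then all elements of $1+\varpi^p\OO_F$ are $p$-th powers. For $u\in\varpi\OO_F$ put
\[
[u]=\Bigl\{\sum_{j=0}^{p-1}\frac{u^j}{j!}\Bigr\}\in H^1(F).
\]
The usual identities for $\exp$ and $\log$, truncated in degree $p$, hold over $\Z_{(p)}$. Therefore
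\begin{equation}\label{fBracket}
[u+u']=[u]+[u'],\qquad\{1-u\}=-\sum_{j=1}^{p-1}\frac1j[u^j],\qquad[u]=0\ \text{ for }u\in\varpi^p\OO_F.
\end{equation}
The next lemma is a truncated form of classical identities of Eisenstein and Artin--Hasse from the theory of explicit reciprocity laws, for which see \cite{FV02}.

\begin{lemma}\label{lSymbol}
For nonzero $u_1,\dots,u_h\in\varpi\OO_F$ we have
\[
[u_1][u_2]\cdots[u_h]=[u_1u_2\cdots u_h]\{u_2\}\cdots\{u_h\}.
\]
\end{lemma}

\begin{proof}
All summation indices run from $1$ to $p-1$. From
\[
0=\{1-u\}\{u\}=-\sum_j j^{-2}[u^j]\{u^j\}
\]
we get $[u]\{u\}=0$, by descending induction on $\lfloor\val(u)/\val(\varpi)\rfloor$.

For nonzero $a,b\in\varpi\OO_F$ put $\Delta(a,b)=[a][b]-[ab]\{b\}$ and $\Sigma(a,b)=\sum_{i,j}i^{-1}[a^ib^j]\{b\}$. By \eqref{fBracket},
\begin{equation}\label{fTheta}
\Theta(a,b):=\{1-a\}\{1-b\}-\Sigma(a,b)=\sum_{i,j}\frac1{ij}\Delta(a^i,b^j).
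\end{equation}
The elements $b(1-a)/(1-ab)$ and $(1-b)/(1-ab)$ have sum $1$. Expanding their Steinberg relation gives
\[
\{1-a\}\{1-b\}=\{1-a\}\{1-ab\}+\{1-ab\}\{1-b\}-\{1-ab\}\{b\}.
\]
In the same way,
\[
\Sigma(a,b)=\Sigma(a,ab)+\Sigma(ab,b)-\{1-ab\}\{b\},
\]
the three summands collecting the terms with $i>j$, $i<j$ and $i=j$. For the last two this is immediate. For the first, put $w=a^ib^j$. Only terms with $i+j<p$ matter, and $[w]\{w\}=0$ gives $(i-j)^{-1}[w]\{ab\}=i^{-1}[w]\{b\}$.

Hence $\Theta(a,b)=\Theta(a,ab)+\Theta(ab,b)$. By \eqref{fTheta} this expresses $\Delta(a,b)$ through values $\Delta(a',b')$ with $\val(a'b')\ge\val(ab)+\val(\varpi)$. As $\Delta(a,b)=0$ when $\val(ab)\geq2p\val(\varpi)$, descending induction shows $\Delta=0$. This is the case $h=2$. The general case follows by induction, since
\[
[u_1][u_2\cdots u_h]\{u_3\}\cdots\{u_h\}=[u_1\cdots u_h]\{u_2\cdots u_h\}\{u_3\}\cdots\{u_h\}
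\]
and squares of classes of degree one vanish.
\end{proof}

To see that such a symbol is nonzero we need one further result.

\begin{theorem}[Bloch--Kato]\label{tBK}
Let $c\in K$ satisfy $0<\val(c)<p/(p-1)$, and let $f,g_2,\dots,g_d$ be units of the valuation ring of $F_K$. If the differential form $\bar f\,\mathrm{dlog}\,\bar g_2\wedge\dots\wedge\mathrm{dlog}\,\bar g_d$ on the residue field is not closed, then $\{1+cf\}\{g_2\}\cdots\{g_d\}\ne0$ in $H^d(F_K)$.
\end{theorem}

\begin{proof}
See \cite[Cor.~1.4.1 and \S5]{BK86}. Let $c$ be a unit times the $j$-th power of a uniformiser of $K$. The $j$-th graded piece of the unit filtration on $H^d(F_K)$ is $\Omega^{d-1}$ if $p\nmid j$, and $\Omega^{d-1}/\Omega^{d-1}_{\mathrm{closed}}\oplus\Omega^{d-2}/\Omega^{d-2}_{\mathrm{closed}}$ if $p\mid j$. The symbol corresponds to a nonzero constant multiple of the given form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain1}]
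The ideal $K^G$ is the same for $k$ and for $\overline\Q$. Indeed, for a $\overline\Q$-variety $X$, the field $k(X)$ is a union of function fields of $\overline\Q(X)$-varieties with smooth rational points, so $H^*(\overline\Q(X))\to H^*(k(X))$ is injective. We may therefore apply Lemma \ref{lCriterion} to the field $F$ above. Fix integral lifts $\tilde\xi$ of $\xi$ and $\tilde r_1,\dots,\tilde r_s$ of a basis of $R$.

\smallskip
\textbf{Step 1.} There are no $e_1,\dots,e_d\in\Hom(\Z^n,\OO)$ with
\begin{equation}\label{fForbidden}
\val\tilde r_i(e_a,e_b)>\frac{p-2}{p-1}\ \text{ for all }i,a,b,\qquad\val\tilde\xi(e_1,\dots,e_d)<\frac{p-d}{p-1}.
\end{equation}
Suppose there were. Choose $\val(\varpi)$ so little above $1/(p-1)$ that all $\tilde r_i(e_a,e_b)$ are divisible by $\varpi^{p-2}$, and that $c=\varpi^d\tilde\xi(e_1,\dots,e_d)$ has valuation less than $p/(p-1)$. Nonzero constants are $p$-th powers in $F$. So Lemma \ref{lSymbol} gives, for $c_1,\dots,c_h\in\OO$,
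\[
[\varpi c_1z_{a_1}]\cdots[\varpi c_hz_{a_h}]=[\varpi^hc_1\cdots c_h\,z_{a_1}\cdots z_{a_h}]\{z_{a_2}\}\cdots\{z_{a_h}\}.
\]
The right side depends only on the product of the $c_i$. Consequently, on $L=\bigoplus\OO z_a$, the multiadditive alternating map $(\ell_1,\dots,\ell_h)\mapsto[\varpi\ell_1]\cdots[\varpi\ell_h]$ is $\OO$-balanced. It thus factors through an additive map on the exterior power $\Lambda^h_\OO L$.

Define $\varphi\colon V\to H^1(F)$ by $\varphi(x)=[\varpi\sum_ae_a(\tilde x)z_a]$, where $\tilde x\in\Z^n$ lifts $x$. Expanding in $\Lambda^h_\OO L$, we find for every $\eta\in\Lambda^hV$ with lift $\tilde\eta$ that
\[
\varphi(\eta)=\sum_{a_1<\dots<a_h}[\varpi^h\tilde\eta(e_{a_1},\dots,e_{a_h})\,z_{a_1}\cdots z_{a_h}]\{z_{a_2}\}\cdots\{z_{a_h}\}.
\]
By \eqref{fBracket} we get $\varphi(R)=0$, whereas $\varphi(\xi)=[cz_1\cdots z_d]\{z_2\}\cdots\{z_d\}$. This is a symbol as in Theorem \ref{tBK}, with differential form $z_1\,dz_2\wedge\dots\wedge dz_d$, which is not closed. It is therefore nonzero over every $F_K$ with $c\in K$, and hence over $F$. This contradicts Lemma \ref{lCriterion}.

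\smallskip
\textbf{Step 2.} Let $e_1,\dots,e_d\in E\otimes\Fb[[t]]$. Let $\mu$ be the least order of the series $r(e_a,e_b)$, $r\in R$, and let $\nu$ be the order of $\xi(e_1,\dots,e_d)$; both may be infinite. Then
\begin{equation}\label{fArc}
(p-2)\nu\ge(p-d)\mu.
\end{equation}
Otherwise there is a rational $\delta>0$ with $\delta\mu>(p-2)/(p-1)$ and $\delta\nu<(p-d)/(p-1)$. The ring $\OO/p$ is an $\Fb$-algebra. Map $\Fb[[t]]$ to it by sending $t$ to an element of valuation $\delta$. Any lift to $\OO$ of the image of a series of order $j$ has valuation $j\delta$ if $j\delta<1$, and at least $1$ otherwise. So lifts of the images of the $e_a$ satisfy \eqref{fForbidden}, which is impossible.

\smallskip
\textbf{Step 3.} For constant $e_a$, \eqref{fArc} says that $\xi$ vanishes on all isotropic subspaces. In particular $\xi=0$ if $R=0$, and we may assume that both are nonzero.

Embed $\overline E{}^{\,d}$ as an affine chart in $\P^{nd}$. Let $X$ be the normalised blow-up of the ideal sheaf generated by the quadrics $r(e_a,e_b)$, and let $D=\sum\mu_iD_i$ be the Cartier divisor that this ideal defines on $X$. A polynomial is integral over $I_d^{\,j}$ if and only if it vanishes to order at least $j\mu_i$ along each $D_i$ whose image meets the chart. Applying \eqref{fArc} to an arc transversal to such a $D_i$ at a general point gives
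\[
(p-2)\ord_{D_i}\xi\ge(p-d)\mu_i.
\]
This proves (a).

For (b) we bound the $\mu_i$ as in \cite{EL99}. Let $A$ be the pullback to $X$ of the class of a quadric, and $B=A-D$. Both are globally generated, and $A+B$ is ample. Hence
\[
2^{nd}\ge A^{nd}-B^{nd}=\sum_i\mu_i\sum_{j=0}^{nd-1}D_i\cdot A^j\cdot B^{nd-1-j}\ge\sum_i\mu_i.
\]
Under the hypothesis of (b) we obtain $\ord_{D_i}\xi\ge\mu_i-\frac{d-2}{p-2}\mu_i>\mu_i-1$, and so $\ord_{D_i}\xi\geq\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain2}]
In (b) we may assume $p>n$, so in all cases we deal with $\xi\in K^G_d$ for $2\le d<p$. By Theorem \ref{tMain1}, $\xi$ vanishes on all isotropic subspaces of $\overline E$, that is, it lies in the radical of $I_d$. Part (a) follows from Proposition \ref{pPrime} and Lemma \ref{lPoly}, and (b) from Proposition \ref{pPencil}. In case (c), a form outside $(R)$ involves a monomial that is not divisible by any monomial in $\overline R$. The corresponding coordinate subspace is isotropic, and the form does not vanish on it.
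\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain3}]
We have $4N\le24\log_2p+16$. For $p\ge37$ we also have $N<p$ and $6(N+1)^2+19\le300(\log_2p)^2$. By Propositions \ref{pFour} and \ref{pSix} and Lemma \ref{lCriterion}, it remains to show that $\varphi(\xi)=0$ whenever $\xi$ is a secondary relation, $F$ is any field containing $k$, and $\varphi\colon V\to H^1(F)$ kills $R$.

The norm residue theorem \cite{Voe11} shows that $H^*(F,\Z/p)$ is generated by symbols, and these lift to $\Z/p^2$. So the long exact coefficient sequence breaks up into
\[
0\longrightarrow H^*(F,\Z/p)\stackrel{\iota}{\longrightarrow}H^*(F,\Z/p^2)\longrightarrow H^*(F,\Z/p)\longrightarrow0.
\]
The image of $\iota$ is an ideal of square zero, because $\iota(x)y=\iota(x\bar y)$, where $\bar y$ is the reduction of $y$. As $-1$ is a $p^2$-th power, $\varphi$ lifts to a ring homomorphism $\tilde\varphi\colon\Lambda^*\Z^n\to H^*(F,\Z/p^2)$. It maps lifts of elements of $R$ into the image of $\iota$. Therefore
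\[
\iota(\varphi(\xi))=\tilde\varphi(p\tilde\xi)=\sum\tilde\varphi(\tilde r_i)\,\tilde\varphi(\tilde r_j)\,\tilde\varphi(\theta_{ij})=0,
\]
and $\varphi(\xi)=0$.
\end{proof}

\begin{remark}
The vanishing on isotropic subspaces in Theorem \ref{tMain1} needs some restriction on the degree. Let $p=2$, let $V$ have basis $a,b,b',c,f,f'$, and take $R=\langle ab+cf,\ ab'+cf'\rangle$. If these relations hold in a field, the common slot lemma for quaternion algebras provides a class $e$ with $ab=ae=ce=cf$. Then $abb'=aeb'=cef'=cff'$, so $\xi=abb'+cff'$ lies in $K^G_3$. On the isotropic subspace $c=\kappa a$, $b=\kappa f$, $b'=\kappa f'$ it restricts to $(\kappa^2+\kappa)aff'$, which is nonzero for $\kappa\notin\F_2$. For earlier examples of unexpected relations of degree three at the prime $2$, see \cite{Pey95}.
\end{remark}

\begin{thebibliography}{GMS03}

\bibitem[BE96]{BE96} S. Bloch, H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996), 303--314.

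\bibitem[BK86]{BK86} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986), 107--152.

\bibitem[BBP18]{BBP} F. Bogomolov, C. B\"ohning, A. Pirutka, \emph{On stable cohomology of central extensions of elementary abelian groups}, arXiv:1809.11023.

\bibitem[BT17]{BT17} F. Bogomolov, Yu. Tschinkel, \emph{Universal spaces for unramified Galois cohomology}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017; arXiv:1408.0392.

\bibitem[CT06]{CT06} A.-M. Castravet, J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006), 1479--1498.

\bibitem[EL99]{EL99} L. Ein, R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. 137 (1999), 427--448.

\bibitem[FKW24]{FKW} B. Farb, M. Kisin, J. Wolfson, \emph{Essential dimension via prismatic cohomology}, Duke Math. J. 173 (2024).

\bibitem[FV02]{FV02} I. Fesenko, S. Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

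\bibitem[GMS03]{GMS} S. Garibaldi, A. Merkurjev, J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

\bibitem[GS06]{GS06} P. Gille, T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.

\bibitem[Pey95]{Pey95} E. Peyre, \emph{Products of Severi--Brauer varieties and Galois cohomology}, Proc. Sympos. Pure Math. 58.2 (1995), 369--401.

\bibitem[Pey08]{Pey08} E. Peyre, \emph{Unramified cohomology of degree $3$ and Noether's problem}, Invent. Math. 171 (2008), 191--225.

\bibitem[Vak06]{Vak06} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem[Voe11]{Voe11} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011), 401--438.

\end{thebibliography}

\end{document}
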